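\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{structuretheorem*}{Structure Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
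\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\dl}{\operatorname{dl}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Rad}{\operatorname{Rad}}

\title{Lengths of finite subgroups of Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest derived length of a finite solvable subgroup of the Cremona group $\Cr_n(\CC)$ is $5\log_9n+O(1)$, as it is for $\GL_n(\CC)$. For finite $2$-subgroups we obtain the bound $2+\lceil\log_2n\rceil$, which is attained whenever $n$ is a power of two. We also find, for every $n$, the largest number of non-abelian composition factors of a finite subgroup of $\Cr_n(\CC)$. All bounds hold for every rationally connected variety of dimension $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The simple and almost simple finite subgroups of $\Cr_3(\CC)$ are known by the work of Prokhorov \cite{Prokhorov} and Fuentes \cite{Fuentes}. Their proofs use the detailed geometry of terminal Fano threefolds, which has no counterpart in higher dimensions. For arbitrary $n$, the group $\Cr_n(\CC)=\Bir(\PP^n)$ is Jordan \cite{PS,Birkar}, but that proof gives no explicit constant. An explicit restriction valid in all dimensions was found by Koll\'ar and Zhuang.

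\begin{theorem*}[{\cite[Corollary 11]{KZ}}]
If $p$ is a prime and $\mumu_p^r$ acts faithfully on a rationally connected variety of dimension $n$, then
$$
r\leqslant\frac{pn}{p-1}\leqslant2n.
$$
\end{theorem*}

This bounds the size of each abelian layer of a finite subgroup of $\Cr_n(\CC)$. Here we ask how many layers there can be. For linear groups the answer is classical: by Dixon \cite{Dixon} and Newman \cite{Newman}, the largest derived length of a solvable subgroup of $\GL_n(\CC)$ is $5\log_9n+O(1)$. We show that finite subgroups of Cremona groups obey the same law.

Write $\dl(G)$ for the derived length of a solvable group $G$. The \emph{non-solvable length} $\lambda(G)$ of a finite group is $0$ if $G$ is solvable. Otherwise it is $1+\lambda(G_1)$, where $G_1$ is the quotient of $G/\Rad(G)$ by its socle.

\begin{maintheorem*}
Let $X$ be a rationally connected variety of dimension $n\geqslant1$, and let $G\subset\Bir(X)$ be a finite subgroup.
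\begin{enumerate}
\item If $G$ is solvable, then $\dl(G)<5\log_9n+10$.
\item If $G$ is a non-abelian $p$-group, then $m=\lfloor n/(p-1)\rfloor$ is positive and $\dl(G)\leqslant2+\lceil\log_2m\rceil$.
\item One has $\lambda(G)\leqslant1+\lfloor\log_5n\rfloor$, and the number of non-abelian composition factors of $G$ is at most
$$
n+\Big\lfloor\frac n5\Big\rfloor+\Big\lfloor\frac n{25}\Big\rfloor+\Big\lfloor\frac n{125}\Big\rfloor+\cdots.
$$
\end{enumerate}
For every $n$, the group $\Cr_n(\CC)$ contains a finite solvable subgroup of derived length greater than $5\log_9n-2$, and a finite subgroup attaining both bounds in \textup{(3)}. The bound in \textup{(2)} is attained in $\Cr_n(\CC)$ when $p=2$ and $n$ is a power of two, and also when $m=1$.
\end{maintheorem*}

The lower bounds come from products of projective lines. If $A$ acts faithfully on a variety $Y$ and $B\subset\mathfrak S_t$, then $A\wr B=A^t\rtimes B$ acts faithfully on $Y^t$.

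\begin{example*}
Let $\AGL_2(\FF_3)$ act on the nine points of the affine plane over $\FF_3$. Set
$$
W_0=\mathfrak S_4,\qquad W_{k+1}=W_k\wr\AGL_2(\FF_3).
$$
Then $W_k$ acts faithfully on $(\PP^1)^{9^k}$ and $\dl(W_k)=5k+3$ (see Lemma~\ref{lemma:wreath}). Starting instead with the dihedral group of order $8$ and taking the wreath product with $\mumu_2$ a total of $k$ times, we get a $2$-group of derived length $k+2$ acting faithfully on $(\PP^1)^{2^k}$.
\end{example*}

\begin{example*}
Define $P_t\subset\mathfrak S_t$ by $P_t=1$ for $t<5$ and $P_t=\mathfrak A_5\wr P_{\lfloor t/5\rfloor}$ for $t\geqslant5$. The group $\mathfrak A_5\wr P_n$ acts faithfully on $(\PP^1)^n$ and attains both bounds in (3).
\end{example*}

Let us compare these statements with earlier work. Furter and Hed\'en \cite{FH} proved that the largest derived length of a finite solvable subgroup of $\Cr_2(\CC)$ is $4$. The assertion $m\geqslant1$ in (2) is due to Xu \cite{Xu}. Haution \cite{Haution} proved a logarithmic bound for the derived length of a $p$-group acting faithfully on a variety with a Chern number prime to $p$. For arbitrary rationally connected varieties, his results give a faithful representation of degree at most $p^mn$. For $2$-groups this yields a bound on the derived length that is linear in $n$.

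One cannot deduce (1) by applying Newman's theorem to a faithful representation of $G$. Indeed, an extraspecial group of order $2^{2n+1}$ is a quotient of the $n$-th power of the dihedral group of order $8$. So it acts faithfully on a rationally connected variety of dimension $n$, while its faithful complex representations have degree at least $2^n$. We show that a normal subgroup of nilpotency class two accounts for this failure, provided one works with a family of finite modules.

A \emph{normal section} of $G$ is a quotient $M_1/M_2$ of two normal subgroups of $G$, on which $G$ acts by conjugation. The \emph{length} of a $p$-group $M$ is $\log_p|M|$.

\begin{structuretheorem*}
Let $X$ be a rationally connected variety of dimension $n$, and let $G\subset\Bir(X)$ be a finite subgroup. Then $G$ has a normal nilpotent subgroup $K$ of class at most $2$ such that conjugation gives an embedding
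$$
G/K\hookrightarrow\prod_i\Aut(M_i).
$$
Here every $M_i$ is a normal section of $G$ that is either an abelian group of prime power order and length at most $2n$, or a product of at most $n$ non-abelian simple groups.
\end{structuretheorem*}

The geometric input is the Riemann--Roch theorem on quotients of $X$ by central subgroups. It bounds every factor of the lower central series of a $p$-group except the first one, and the Structure Theorem follows. We then pass from irreducible modules to arbitrary finite modules at the cost of an additive constant, which gives (1). Part (2) needs a second congruence, modulo $p^2$. Part (3) is a short consequence of the theorem of Koll\'ar and Zhuang and known results on permutation groups. It is the only part that uses the classification of finite simple groups.

A finite group of essential dimension $n$ over $\CC$ acts faithfully on a unirational variety of dimension $n$. This gives the following consequence.

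\begin{corollary*}
Every non-trivial finite solvable group $G$ satisfies $\ed_\CC(G)>\frac1{81}\,9^{\dl(G)/5}$.
\end{corollary*}

This is optimal up to the constant factor, because $W_k$ has a faithful representation of degree $3\cdot9^k$.

\begin{remark*}
Our results fall short of a classification. We do not determine the additive constant in (1), the Jordan constant of $\Cr_n(\CC)$, or which simple groups occur in $\Cr_n(\CC)$ for $n\geqslant4$.
\end{remark*}

In Section~\ref{section:p-groups} we study $p$-groups and prove (2). The Structure Theorem is proved in Section~\ref{section:structure}. Sections~\ref{section:solvable} and~\ref{section:nonsolvable} contain the proofs of (1) and (3) and the verification of the examples.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item all varieties are irreducible, projective and defined over $\CC$;
\item $\mumu_n$, $\mathfrak S_n$ and $\mathfrak A_n$ are the cyclic, symmetric and alternating groups;
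\item $Z(G)$ is the center of $G$, and $\Rad(G)$ is its largest solvable normal subgroup;
\item $G=G^{(0)}\supset G'=G^{(1)}\supset G''=G^{(2)}\supset\cdots$ is the derived series;
\item $G=\gamma_1(G)\supset\gamma_2(G)\supset\cdots$ is the lower central series;
\item $\mathcal C_n$ is the class of finite groups that embed into $\Bir(X)$ for some rationally connected variety $X$ of dimension $n$;
\item $\Delta_i$ is the difference operator $f(x)\mapsto f(x+e_i)-f(x)$, where $e_i$ is the $i$-th basis vector; in one variable we write $\Delta$.
\end{itemize}

\section{Actions of $p$-groups}
\label{section:p-groups}

\subsection{Quotients and Euler characteristics}

Working with all rationally connected varieties, rather than rational ones, allows us to pass to quotients.

\begin{lemma}
\label{lemma:sections}
The class $\mathcal C_n$ is closed under taking subgroups and quotients.
\end{lemma}

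\begin{proof}
The claim about subgroups is clear. If $N$ is normal in a finite group $G\subset\Bir(X)$, then $G/N$ acts faithfully on the field $\CC(X)^N$. A projective model of this field has dimension $n$ and is dominated by $X$, so it is rationally connected.
\end{proof}

The next lemma uses line bundles that are linearized only for a central extension, as in the definition of the Amitsur subgroup in \cite{BCDP}. The use of divisibility of Euler characteristics on rationally connected varieties goes back to \cite{ELW,KZ}.

\begin{lemma}
\label{lemma:polynomial}
Let $Q\in\mathcal C_n$, let $Z\subset Z(Q)$ be a subgroup, and let $\psi_1,\ldots,\psi_b$ be characters of $Z$. There is a polynomial $f\in\QQ[x_1,\ldots,x_b]$ of degree at most $n$ with $f(0)=1$ and the following property. For every $j\in\ZZ^b$, the number $f(j)$ is an integral combination of degrees of irreducible representations of $Q$ on which $Z$ acts by $\psi_1^{j_1}\cdots\psi_b^{j_b}$.
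\end{lemma}

\begin{proof}
Let $Q\subset\Bir(X)$ with $X$ rationally connected of dimension $n$. By regularization and equivariant resolution, the field $\CC(X)^Z$ has a smooth projective model $Y$ with a regular action of $Q/Z$. Let $\pi\colon\widetilde X\to Y$ be the normalization of $Y$ in $\CC(X)$. Then $Q$ acts regularly on $\widetilde X$, and $\pi$ is a finite Galois cover with group $Z$.

The sheaf $\pi_*\OOO_{\widetilde X}$ is reflexive and splits into $Z$-eigensheaves of rank one. These are invertible because $Y$ is smooth. Since $Z$ is central, each of them is preserved by $Q$. Thus we obtain $Q$-linearized line bundles $L_1,\ldots,L_b$ on $Y$ such that $Z$ acts on $L_i$ by $\psi_i$. Put
$$
f(j)=\chi\big(Y,L_1^{\otimes j_1}\otimes\cdots\otimes L_b^{\otimes j_b}\big).
$$
By the Riemann--Roch theorem, this is a polynomial of degree at most $n$. As $Y$ is rationally connected, $f(0)=\chi(Y,\OOO_Y)=1$. Each cohomology group of the line bundle above is a representation of $Q$ on which $Z$ acts by $\psi_1^{j_1}\cdots\psi_b^{j_b}$, and the assertion follows.
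\end{proof}

\begin{proposition}
\label{proposition:center}
Let $Q\in\mathcal C_n$ be a $p$-group, and let $\ell$ be the length of $Z=Z(Q)\cap Q'$.
\begin{enumerate}
\item One has $(p-1)\ell\leqslant n$.
\item If $Q''\neq1$, then $(p-1)(\ell+1)\leqslant n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Z=\mumu_{q_1}\times\cdots\times\mumu_{q_b}$ with $q_i=p^{a_i}>1$, and let $\psi_i$ be the projection onto the $i$-th factor. Let $f$ be the polynomial given by Lemma~\ref{lemma:polynomial}. One-dimensional representations of $Q$ are trivial on $Z\subset Q'$, and all other irreducible representations have degree divisible by $p$. Therefore
\begin{equation}
\label{equation:mod-p}
f(j)\equiv0\pmod p\qquad\text{unless $q_i$ divides $j_i$ for every $i$.}
\end{equation}
The number $\Delta_1^{q_1-1}\cdots\Delta_b^{q_b-1}f(0)$ is an integral combination of the values $f(j)$ with $0\leqslant j_i<q_i$, in which $f(0)$ has coefficient $\pm1$. By \eqref{equation:mod-p} it is not zero. Hence
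$$
n\geqslant\deg f\geqslant\sum_{i=1}^b(q_i-1)\geqslant(p-1)\sum_{i=1}^ba_i=(p-1)\ell,
$$
which proves (1).

Suppose that $Q''\neq1$. Then $Q''$ contains a subgroup $Z_0$ of order $p$ that is central in $Q$, so $Z_0\subset Z$. A subgroup of order $p$ in a finite abelian $p$-group lies in a cyclic direct factor. We may thus assume that $Z_0\subset\mumu_{q_1}$. An irreducible representation of $Q$ of degree $p$ is induced from a linear character of a normal subgroup of index $p$, so it is trivial on $Q''$. It follows that
\begin{equation}
\label{equation:mod-p2}
f(j)\equiv0\pmod{p^2}\qquad\text{if $p$ does not divide $j_1$.}
\end{equation}
Consider the polynomial in one variable
$$
g(x)=\Delta_2^{q_2-1}\cdots\Delta_b^{q_b-1}f(x,0,\ldots,0).
$$
By \eqref{equation:mod-p} and \eqref{equation:mod-p2}, we have $g(0)\equiv\pm1\pmod p$, the value $g(x)$ is divisible by $p$ when $q_1\nmid x$, and it is divisible by $p^2$ when $p\nmid x$. Moreover,
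$$
\deg g\leqslant n-\sum_{i\geqslant2}(q_i-1)\leqslant n-(p-1)(\ell-a_1).
$$
So it suffices to show that $\deg g\geqslant(p-1)(a_1+1)$.

If $a_1\geqslant2$, we use that $\Delta^{q_1-1}g(0)$ is prime to $p$. This gives
$$
\deg g\geqslant p^{a_1}-1\geqslant(p-1)(2^{a_1}-1)\geqslant(p-1)(a_1+1).
$$
Now let $a_1=1$, and suppose that $\deg g<2p-2$. Then
$$
0=\Delta^{2p-2}g(1-p)=\sum_{i=0}^{2p-2}(-1)^i\binom{2p-2}{i}g(i+1-p).
$$
Every term with $i\neq p-1$ is divisible by $p^2$, hence so is $\binom{2p-2}{p-1}g(0)$. This is impossible, since $g(0)$ is prime to $p$ and $p^2$ does not divide $(2p-2)!$.
\end{proof}

\begin{corollary}
\label{corollary:width}
Let $P\in\mathcal C_n$ be a $p$-group. For every $i\geqslant2$, the group $\gamma_i(P)/\gamma_{i+1}(P)$ has length at most $n/(p-1)$.
\end{corollary}

\begin{proof}
The group $Q=P/\gamma_{i+1}(P)$ belongs to $\mathcal C_n$ by Lemma~\ref{lemma:sections}, and $\gamma_i(P)/\gamma_{i+1}(P)$ is contained in $Z(Q)\cap Q'$.
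\end{proof}

\subsection{The derived length of a $p$-group}

We use two standard facts of Hall \cite{Hall} about a finite $p$-group $P$. First, $P^{(k)}\subset\gamma_{2^k}(P)$. Second, $\gamma_i(P)$ centralizes the $i$-th term of the upper central series, which contains every normal subgroup of length at most $i$. Thus $P^{(k)}$ centralizes every normal subgroup of $P$ of length at most $2^k$.

\begin{proposition}
\label{proposition:p-length}
Let $P\in\mathcal C_n$ be a $p$-group with $P^{(k+2)}\neq1$, where $k\geqslant0$. Then $n\geqslant(p-1)(2^k+1)$.
\end{proposition}

\begin{proof}
Put $Q=P^{(k)}$. The subgroup $Q'$ is normal in $P$, and $Q$ does not centralize it because $Q''\neq1$. So $Q'$ has length greater than $2^k$, and it contains a normal subgroup of $P$ of length $2^k$. This subgroup is centralized by $Q$, so it lies in $Z(Q)\cap Q'$. Now apply Proposition~\ref{proposition:center}(2).
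\end{proof}

\begin{proof}[Proof of part \textup{(2)} of the Main Theorem]
If $G$ is a non-abelian $p$-group, then $Z(G)\cap G'\neq1$, so $m\geqslant1$ by Proposition~\ref{proposition:center}(1). Put $k=\lceil\log_2m\rceil$. Then
$$
n<(p-1)(m+1)\leqslant(p-1)(2^k+1),
$$
and Proposition~\ref{proposition:p-length} gives $G^{(k+2)}=1$.
\end{proof}

\section{Proof of the Structure Theorem}
\label{section:structure}

\begin{lemma}
\label{lemma:simple-factors}
If a product of $t$ non-abelian simple groups belongs to $\mathcal C_n$, then $t\leqslant n$.
\end{lemma}

\begin{proof}
By the odd order theorem and Burnside's transfer theorem, a Sylow $2$-subgroup of a non-abelian simple group is not cyclic. So it has a quotient isomorphic to $\mumu_2^2$. By Lemma~\ref{lemma:sections} we get $\mumu_2^{2t}\in\mathcal C_n$, and the theorem of Koll\'ar and Zhuang gives $2t\leqslant2n$.
\end{proof}

\begin{proof}[Proof of the Structure Theorem]
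Let $M_i$ run over all normal sections of $G$ of the two kinds listed in the statement, and let $K$ be the intersection of their centralizers. Then $G/K$ embeds into $\prod_i\Aut(M_i)$. We must show that $K$ is nilpotent of class at most $2$.

Every chief factor of $G$ belongs to $\mathcal C_n$ by Lemma~\ref{lemma:sections}. An abelian chief factor is elementary, so it has length at most $2n$ by the theorem of Koll\'ar and Zhuang. A non-abelian one has at most $n$ simple factors by Lemma~\ref{lemma:simple-factors}. Thus all chief factors occur among the $M_i$. The group $K$ centralizes them, so it is nilpotent.

Let $P$ be the Sylow $p$-subgroup of $K$, which is normal in $G$. Then
$$
M=\gamma_2(P)/\gamma_4(P)
$$
is a normal section of $G$. It is abelian because $[\gamma_2(P),\gamma_2(P)]\subset\gamma_4(P)$. By Corollary~\ref{corollary:width}, its length is at most $2n/(p-1)\leqslant2n$. Hence $M$ is one of the $M_i$, and $P$ centralizes it. This means that
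$$
\gamma_3(P)=[\gamma_2(P),P]\subset\gamma_4(P).
$$
Since $P$ is nilpotent, we conclude that $\gamma_3(P)=1$. This holds for every prime $p$, so $K$ has class at most $2$.
\end{proof}

For solvable $G$ this proof does not use Lemma~\ref{lemma:simple-factors}.

\section{Proof of the Main Theorem: solvable groups}
\label{section:solvable}

\subsection{The upper bound}

We need the following consequence of Newman's bound for completely reducible groups.

\begin{theorem}[\cite{Newman}]
\label{theorem:Newman}
An irreducible solvable subgroup of $\GL_r(\FF_p)$ has derived length at most $5\log_9r+4$.
\end{theorem}

The modules in the Structure Theorem need not be semisimple, or even elementary abelian. We handle them by the dyadic subdivision that Gilbert and Moore \cite{GM} used to construct alphabetic codes.

\begin{lemma}
\label{lemma:dyadic}
Let a solvable group $H$ act on a non-zero abelian group $M$, preserving a chain of subgroups
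$$
0=M_0\subset M_1\subset\cdots\subset M_s=M.
$$
Let $h_1,\ldots,h_s$ be non-negative integers such that $H^{(h_i)}$ acts trivially on $M_i/M_{i-1}$. Then $H^{(k)}$ acts trivially on $M$ for every integer $k$ with $2^k\geqslant2\sum_i2^{h_i}$.
\end{lemma}

\begin{proof}
A \emph{dyadic interval} is an interval $[a2^e,(a+1)2^e)$ with non-negative integers $a$ and $e$. Starting at $0$, place half-open intervals of lengths $2^{h_1+1},\ldots,2^{h_s+1}$ one after another. The $i$-th of them contains a dyadic interval $J_i$ of length $2^{h_i}$. The intervals $J_1,\ldots,J_s$ are disjoint, appear in this order, and lie in $[0,2^k)$.

Let $J$ be a dyadic interval of length $2^e$. The indices $i$ with $J_i\subset J$ are consecutive, so they define a subquotient $M_J$ of $M$. We set $M_J=0$ if there are no such indices. We prove by induction on $e$ that $H^{(e)}$ acts trivially on $M_J$.

This is clear if $J$ contains no $J_i$. If $J=J_i$ for some $i$, then $M_J=M_i/M_{i-1}$ and $e=h_i$, so the claim holds by assumption. In the remaining case $e\geqslant1$, and every $J_i$ contained in $J$ lies in its left half $J^-$ or in its right half $J^+$. We get an exact sequence of $H$-modules
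$$
0\longrightarrow M_{J^-}\longrightarrow M_J\longrightarrow M_{J^+}\longrightarrow0.
$$
By induction, $H^{(e-1)}$ acts trivially on the two outer terms. So it acts on $M_J$ through a subgroup of the abelian group $\operatorname{Hom}(M_{J^+},M_{J^-})$, and $H^{(e)}$ acts trivially. Taking $J=[0,2^k)$ proves the lemma.
\end{proof}

\begin{corollary}
\label{corollary:modules}
Let a finite solvable group $H$ act on an abelian $p$-group $M$ of length at most $L$, where $L\geqslant1$. Then $H^{(k)}$ acts trivially on $M$ for $k=\lceil5\log_9L\rceil+5$.
\end{corollary}

\begin{proof}
We may assume that $M\neq0$. Take a composition series of the $H$-module $M$. Its factors are irreducible $\FF_p[H]$-modules of dimensions $r_i$ with $\sum r_i\leqslant L$. Let $h_i$ be the derived length of the group induced on the $i$-th factor, and put $c=5\log_92>1$. Theorem~\ref{theorem:Newman} gives $2^{h_i}\leqslant16r_i^c$. Therefore
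$$
2\sum_i2^{h_i}\leqslant32\sum_ir_i^c\leqslant32L^c\leqslant2^k,
$$
and Lemma~\ref{lemma:dyadic} applies.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the Main Theorem]
Since $G$ is solvable, all the sections $M_i$ in the Structure Theorem are abelian of length at most $2n$. By Corollary~\ref{corollary:modules}, we have $G^{(k)}\subset K$ for $k=\lceil5\log_9(2n)\rceil+5$. As $K''=1$ and $5\log_92<2$, we obtain
$$
\dl(G)\leqslant k+2<5\log_9(2n)+8<5\log_9n+10.\qedhere
$$
\end{proof}

\subsection{Sharpness}

Iterated wreath products of $\AGL_2(\FF_3)$ are the extremal examples in \cite{Dixon,Newman}. We include the computation we need.

\begin{lemma}
\label{lemma:wreath}
Let $A$ be a solvable group. Then
$$
\dl(A\wr\mumu_2)=\dl(A)+1,\qquad\dl\big(A\wr\AGL_2(\FF_3)\big)=\dl(A)+5.
$$
\end{lemma}

\begin{proof}
For $a\in A$ and a point $x$ of the permuted set, let $a_x$ be the element of the base group with entry $a$ at $x$ and trivial entries elsewhere. The derived subgroup of $A\wr\mumu_2$ lies in the base group and contains all $a_xa_y^{-1}$ with $x\neq y$. So it projects onto $A$, which proves the first formula.

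Put $B=\AGL_2(\FF_3)$ and $W=A\wr B$. The derived series of $\GL_2(\FF_3)$ is
$$
\GL_2(\FF_3)\supset\SL_2(\FF_3)\supset Q_8\supset\{\pm1\}\supset1.
$$
Hence $B^{(3)}$ contains all point reflections, $B^{(4)}$ is the group of translations, and $B^{(5)}=1$.

We claim that $W^{(j)}$ contains all $a_xa_y^{-1}$ for $j\leqslant4$. This is clear for $j=0$. Assume it for some $j\leqslant3$. Given $x\neq y$, let $z$ be the third point of the line through them. The reflection in $z$ lies in $W^{(j)}$, fixes $z$, and swaps $x$ and $y$. Taking its commutator with $a_xa_z^{-1}$, we find that $W^{(j+1)}$ contains
$$
(a_xa_z^{-1})(a_ya_z^{-1})^{-1}=a_xa_y^{-1}.
$$
This proves the claim.

Now take the commutator of $a_xa_y^{-1}\in W^{(4)}$ with the translation by a vector $v$ that is linearly independent of $x-y$. The points $x,y,x+v,y+v$ are distinct, so we get an element of $W^{(5)}$ with entry $a$ at $x$. Thus $W^{(5)}$ is a subgroup of $A^9$ that projects onto $A$, and the second formula follows.
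\end{proof}

We have $\Cr_d(\CC)\subset\Cr_n(\CC)$ for $d\leqslant n$. So for $k=\lfloor\log_9n\rfloor$, the group $W_k$ from the Introduction lies in $\Cr_n(\CC)$, and
$$
\dl(W_k)=5k+3>5\log_9n-2.
$$
Lemma~\ref{lemma:wreath} also shows that the $2$-group from the Introduction acting on $(\PP^1)^{2^k}$ has derived length $k+2$. So (2) is sharp for $p=2$ and $n=2^k$. Finally, the image of $\mumu_{p^2}\wr\mumu_p\subset\GL_p(\CC)$ in $\Aut(\PP^{p-1})$ is a non-abelian $p$-group. So (2) is sharp for $m=1$.

\section{Proof of the Main Theorem: non-solvable groups}
\label{section:nonsolvable}

For a finite group $H$, let $c(H)$ be the number of its non-abelian composition factors. The socle of $H/\Rad(H)$ is a product of non-abelian simple groups. Let $s(H)$ be their number, and let $H^\sharp\subset\mathfrak S_{s(H)}$ be the group of permutations of these factors induced by $H$.

The socle of $H/\Rad(H)$ has trivial centralizer, and outer automorphism groups of finite simple groups are solvable. So the quotient of $H/\Rad(H)$ by its socle maps onto $H^\sharp$ with solvable kernel. If $H$ is not solvable, this gives
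\begin{equation}
\label{equation:recursion}
c(H)=s(H)+c(H^\sharp),\qquad\lambda(H)=1+\lambda(H^\sharp).
\end{equation}
Put $F(t)=\sum_{i\geqslant1}\lfloor t/5^i\rfloor$, so that $F(t)=\lfloor t/5\rfloor+F(\lfloor t/5\rfloor)$.

\begin{lemma}
\label{lemma:permutation}
If $H\subset\mathfrak S_t$, then $c(H)\leqslant F(t)$ and $\lambda(H)\leqslant\lfloor\log_5t\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $H$ is not solvable. Write $\mu$ for the least degree of a faithful permutation action. By \cite{KP}, one has $\mu(H/N)\leqslant\mu(H)$ whenever $H/N$ has no non-trivial abelian normal subgroup. By \cite{EP}, the function $\mu$ is additive on direct products of simple groups. A non-abelian simple group has $\mu\geqslant5$, so
$$
5s(H)\leqslant\mu\big(H/\Rad(H)\big)\leqslant t.
$$
Both bounds now follow from \eqref{equation:recursion} by induction on $t$.
\end{proof}

\begin{proof}[Proof of part \textup{(3)} of the Main Theorem]
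We may assume that $G$ is not solvable. Lemmas~\ref{lemma:sections} and~\ref{lemma:simple-factors} give $s(G)\leqslant n$. By \eqref{equation:recursion} and Lemma~\ref{lemma:permutation},
$$
c(G)\leqslant n+F(n),\qquad\lambda(G)\leqslant1+\lfloor\log_5n\rfloor.
$$

For any $B\subset\mathfrak S_t$, the subgroup $\mathfrak A_5^t$ has trivial centralizer in $\mathfrak A_5\wr B$. So this wreath product has trivial solvable radical and socle $\mathfrak A_5^t$, and $(\mathfrak A_5\wr B)^\sharp=B$. By \eqref{equation:recursion} and induction, the groups $P_t$ from the Introduction satisfy $c(P_t)=F(t)$ and $\lambda(P_t)=\lfloor\log_5t\rfloor$. Therefore $\mathfrak A_5\wr P_n\subset\Aut((\PP^1)^n)$ attains both bounds.
\end{proof}

\end{document}
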